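# A short proof of Shkredov's determinant incidence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkredov used the representation theory of $\mathrm{SL}_d(\mathbb F_q)$ to count the solutions of $\det(a_1,\dots,a_n,b_1,\dots,b_m)=\lambda$, where the two tuples range over arbitrary sets. We prove his theorem in half a page, using two column operations, Cauchy–Schwarz and Parseval. The proof gives a smaller error term and works over every finite field. A short supplement gives the optimal error term.

## 1. Introduction

Let $n,m\ge1$, let $d=n+m$, and let $\lambda\in\mathbb F_q\setminus\{0\}$. We write tuples of vectors in $\mathbb F_q^d$ as matrices, and put
$$V=\mathbb F_q^{d\times n},\qquad W=\mathbb F_q^{d\times m}.$$
Let $X\subset V$ and $Y\subset W$ be the sets of matrices with linearly independent columns. For $A\subseteq V$ and $B\subseteq W$, define
$$D(A,B)=\#\{(a,b)\in A\times B:\ \det(a|b)=\lambda\}.$$
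Exchanging the two blocks changes at most the sign of $\lambda$. **We therefore assume $n\le m$ throughout**, so that $m\ge d/2$.

The main incidence theorem of Shkredov's paper [8] is the following. The independence hypothesis is stated just before the theorem there.

**Theorem (Shkredov [8, Theorem 8]).** *Let $q$ be an odd prime, $A\subseteq X$ and $B\subseteq Y$. Then*
$$\frac18\left|D(A,B)-\frac{|A||B|}{q}\right|\le q^{d^2/2-d/4-3/4}\sqrt{|A||B|}+\frac{|A||B|}{q^2}.\tag{1}$$

The introduction of [8] announces this result, as Theorem 1, in the form
$$\left|D(A,B)-\frac{|A||B|}{q-1}\right|\ll q^{d^2/2-d/4-3/4}\sqrt{|A||B|}.\tag{2}$$
The two forms are not equivalent. We prove (1) for all $d$. We also prove (2) for $d\le5$ and show that (2) is false for every $d\ge6$. The results of [8] on character sums and Zaremba's conjecture do not use this theorem and are not treated here.

### Previous work

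The only earlier proof of (1) for general $n,m$ that I know is Shkredov's. It takes the singular value decomposition of the incidence matrix and bounds the fourth moment of the singular values by counting solutions of pairs of determinant equations. It then shows that the nontrivial singular values have large multiplicity. That step uses the lower bound $\gg q^{d-1}$ for the degree of a nontrivial representation of $\mathrm{SL}_d(\mathbb F_q)$, due to Frobenius for $d=2$ and to Landazuri and Seitz [5] in general.

The case $n=m=1$ is the point–line incidence theorem, with error $\sqrt{q|A||B|}$. It has a spectral proof (Vinh [9]), a Fourier proof (Hart, Iosevich, Koh and Rudnev [4]) and a second moment proof (Murphy and Petridis [6]). Higher-dimensional determinants over Cartesian products were studied in [2, 10].

Glasby, Ihringer and Mattheus [3], building on work of Brouwer, found the eigenvalues of the graph of complementary subspaces. This treats the condition $\det(a|b)\ne0$ but does not separate the nonzero values. Sherstov and Storozhenko [7] study related communication problems, for the rank of $(a|b)$ and for the determinant of a sum of two matrices. None of these results is used below.

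### What is new

The main contribution is the proof, in Section 2, of the following theorem. Put
$$\rho=\frac1q\prod_{j=2}^{n}(1-q^{-j}).$$

**Theorem A.** *Let $q$ be any prime power, $A\subseteq V$ and $B\subseteq Y$. Then*
$$\bigl|D(A,B)-\rho|A||B|\bigr|\le\sqrt2\,q^{d^2/2-m/2-1}\sqrt{|A||B|}.$$

Since $m\ge d/2$ and
$$0\le \frac1q-\rho\le\frac1q\sum_{j\ge2}q^{-j}\le \frac2{q^{3}},\tag{3}$$
Theorem A gives
$$\left|D(A,B)-\frac{|A||B|}{q}\right|\le\sqrt2\,q^{d^2/2-d/4-1}\sqrt{|A||B|}+\frac{2|A||B|}{q^3}.$$
**This implies (1)** and improves both of its error terms by a power of $q$.

The proof needs no singular values, no count for pairs of determinant equations, and no representations of nonabelian groups. It treats all $n$, $m$ and $q$ at once.

Sections 3–5 are supplements and are not needed for (1). They settle (2), find the optimal error term, and extend Theorem A to composite moduli.

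## 2. Proof of Theorem A

All norms are $\ell^2$ norms for counting measure.

Fix $b\in Y$. To solve $\det(a|b)=\lambda$, choose each of $a_1,\dots,a_{n-1}$ outside the span of $b$ and the earlier choices. The last column $a_n$ then ranges over an affine hyperplane. So the number of solutions $a$ is
$$s=q^{d-1}\prod_{i=m}^{d-2}(q^d-q^i)=\rho|V|\le q^{dn-1}.\tag{4}$$

For $f:V\to\mathbb C$ and $b\in W$, define
$$Mf(b)=\sum_{a:\ \det(a|b)=\lambda}f(a),\qquad f_b(a)=q^{-mn}\sum_{S\in\mathbb F_q^{m\times n}}f(a+bS).$$

**Step 1: add columns of $b$ to columns of $a$.** Since $\det(a+bS\,|\,b)=\det(a|b)$, we may replace $f$ by $f_b$ in the sum defining $Mf(b)$. By Cauchy–Schwarz,
$$\sum_{b\in Y}|Mf(b)|^2\le s\sum_{(a,b):\ \det(a|b)=\lambda}|f_b(a)|^2 .$$

**Step 2: scale a column of $b$.** Multiplying the first column of $b$ by $t\ne0$ multiplies the determinant by $t$ and leaves $f_b$ unchanged. So the last sum is the same for all $q-1$ nonzero values of $\lambda$. Hence
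$$\sum_{(a,b):\ \det(a|b)=\lambda}|f_b(a)|^2\le\frac1{q-1}\sum_{b\in W}\|f_b\|^2 .$$

**Step 3: apply Parseval.** Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Expand $f=\sum_T\hat f(T)e_T$ in the orthonormal basis
$$e_T(a)=|V|^{-1/2}\,\psi(\operatorname{tr}(Ta)),\qquad T\in\mathbb F_q^{n\times d}.$$
We have $e_T(a+bS)=e_T(a)\,\psi(\operatorname{tr}(TbS))$. Averaging over $S$ therefore keeps $e_T$ if $Tb=0$ and kills it otherwise, so
$$\|f_b\|^2=\sum_{T:\ Tb=0}|\hat f(T)|^2.$$
For a given $T$, exactly $q^{(d-\operatorname{rank}T)m}$ matrices $b\in W$ satisfy $Tb=0$. The three steps and (4) now give
$$\sum_{b\in Y}|Mf(b)|^2\le\frac{q^{d^2-1}}{q-1}\sum_T q^{-m\operatorname{rank}T}\,|\hat f(T)|^2.\tag{5}$$

Take $f=1_A-|A|/|V|$. Then $\hat f(0)=0$ and $\|f\|^2\le|A|$, so the right side of (5) is at most $2q^{d^2-m-2}|A|$. By (4),
$$D(A,B)-\rho|A||B|=\sum_{b\in B}Mf(b).$$
By Cauchy–Schwarz, the square of this quantity is at most $2q^{d^2-m-2}|A||B|$. ∎

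## 3. The form with main term $|A||B|/(q-1)$

**Proposition B.** *If $d\le5$, then (2) holds with implied constant $6$ for all $A\subseteq V$ and $B\subseteq W$. If $d\ge6$, then (2) fails for $A=X$ and $B=Y$ as $q\to\infty$.*

*Proof.* Choosing columns one at a time shows that
$$\frac{|V\setminus X|}{|V|},\ \frac{|W\setminus Y|}{|W|}\ \le\ \sum_{j\ge2}q^{-j}\le 2q^{-2}.\tag{6}$$

Let $d\le5$. We have $D(A,B)=D(A,B\cap Y)$, and Theorem A applies to the latter count. It remains to compare the main terms. By (6),
$$\rho|A||B\setminus Y|\le q^{-1}\sqrt{|V||W\setminus Y|}\,\sqrt{|A||B|}\le\sqrt2\,q^{d^2/2-2}\sqrt{|A||B|}.$$
By (3), we have $0\le\frac1{q-1}-\rho\le3q^{-2}$, so
$$\Bigl(\frac1{q-1}-\rho\Bigr)|A||B|\le3q^{d^2/2-2}\sqrt{|A||B|}.$$
Since $d/4+3/4\le2$, these estimates give (2) with constant $3+2\sqrt2<6$.

Now let $d\ge6$. By (3), (4) and (6),
$$D(X,Y)=\rho|V||Y|=q^{d^2-1}\bigl(1+O(q^{-2})\bigr),\qquad |X||Y|=q^{d^2}\bigl(1+O(q^{-2})\bigr).$$
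The left side of (2) is therefore $q^{d^2-2}+O(q^{d^2-3})$. The right side is at most $q^{d^2-9/4}$. ∎

## 4. The optimal error term

For $n=1$, Theorem A is optimal up to an absolute constant. Its exponent is then $(d^2-d-1)/2$, and $\rho=1/q$. Take $A=\{a\}$ with $a\ne0$, and let $B$ be the set of all $b$ with $\det(a|b)=\lambda$. The count (4), with the blocks exchanged, gives $|B|\ge\frac12q^{d^2-d-1}$. Hence
$$D(A,B)-\rho|A||B|=(1-q^{-1})|B|\ge2^{-3/2}\,q^{(d^2-d-1)/2}\sqrt{|A||B|}.$$

For $n\ge2$, we obtain the optimal bound by treating the frequencies of rank one separately. Let $\theta=s/|X|$, the exact density of solutions in $X\times Y$.

**Theorem C.** *Let $2\le n\le m$, $A\subseteq X$ and $B\subseteq Y$. Then*
$$\bigl|D(A,B)-\theta|A||B|\bigr|\le2\,q^{d^2/2-d/2-1}\sqrt{|A||B|}.$$
*For all such $n,m$ and every $q$, the constant $2$ cannot be replaced by a number smaller than $1/8$.*

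The saving $q^{-d/2}$ is the same as the one found in [3] for the condition $\det(a|b)\neq0$.

*Proof.* For $F:Y\to\mathbb C$, let $\sigma(F)=\min_{c\in\mathbb C}\|F-c\|_{\ell^2(Y)}$. This is a seminorm, and the minimum is attained at the mean of $F$.

By the count in (4), with the blocks exchanged, every $a\in X$ lies in the same number of solutions. This number must be $\theta|Y|$. So $M1_A$ has mean $\theta|A|$ on $Y$, and Cauchy–Schwarz gives
$$\bigl|D(A,B)-\theta|A||B|\bigr|\le\sigma(M1_A)\sqrt{|B|}.\tag{7}$$

Write $1_A=g_0+g_1+g_2$, where the three terms collect the frequencies $T$ of rank $0$, rank $1$ and rank at least $2$. By (4), $\sigma(Mg_0)=0$. By (5) and $2m\ge d$,
$$\sigma(Mg_2)^2\le2q^{d^2-d-2}\|g_2\|^2.$$

We prove the same bound for $g_1$. Let $\Xi$ contain one nonzero vector from each line through the origin in $\mathbb F_q^{1\times d}$. Every $T$ of rank one is uniquely of the form $u\xi$, with $\xi\in\Xi$ and $u\in\mathbb F_q^n$ a nonzero column. Then $\operatorname{tr}(Ta)=\xi au$. Fix $b\in Y$.

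- If $\xi b\ne0$, then $Me_T(b)=0$, by Steps 1 and 3.
- If $\xi b=0$, then $\xi a\ne0$ for every solution $a$, because $(a|b)$ is invertible. The set of solutions is invariant under right multiplication by $\mathrm{SL}_n(\mathbb F_q)$. Since $n\ge2$, this group is transitive on nonzero row vectors. So $\xi a$ takes each nonzero value equally often, and $Me_T(b)=-s|V|^{-1/2}/(q^n-1)$.

Thus, for $b\in Y$,
$$Mg_1(b)=-\frac{s}{|V|^{1/2}(q^n-1)}\sum_{\xi\in\Xi}c_\xi\,1_{\xi b=0},\qquad\text{where } c_\xi=\sum_{u\ne0}\hat g_1(u\xi).$$
Cauchy–Schwarz gives $\sum_\xi|c_\xi|^2\le(q^n-1)\|g_1\|^2$.

For $b$ uniform in $W$, the events $\xi b=0$ with $\xi\in\Xi$ are pairwise independent, and each has probability $q^{-m}$. Hence
$$\sum_{b\in W}\Bigl|\sum_{\xi\in\Xi} c_\xi\bigl(1_{\xi b=0}-q^{-m}\bigr)\Bigr|^2\le q^{dm-m}\sum_{\xi\in\Xi}|c_\xi|^2.$$
Restricting the sum to $b\in Y$ and using (4), we get
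$$\sigma(Mg_1)^2\le\frac{s^2q^{dm-m}}{|V|(q^n-1)}\|g_1\|^2\le2q^{d^2-d-2}\|g_1\|^2.$$
Since $\|g_1\|+\|g_2\|\le\sqrt{2|A|}$, the upper bound follows from (7).

For the lower bound, fix a linear hyperplane $H\subset\mathbb F_q^d$. Let $A$ and $B$ consist of all independent $n$-tuples and $m$-tuples in $H$. Then $D(A,B)=0$. Since $\prod_{j\ge1}(1-2^{-j})>1/4$, we have $|A|\ge q^{(d-1)n}/4$ and $|B|\ge q^{(d-1)m}/4$. Also $\theta\ge\rho\ge1/(2q)$. Therefore
$$\theta|A||B|\ge\tfrac18\,q^{d^2/2-d/2-1}\sqrt{|A||B|}.\qquad∎$$

## 5. Composite moduli

One motivation for the method of [8] is that it can handle composite moduli, although the determinant theorem is proved there only for primes. The proof in Section 2 also works over $\mathbb Z/N\mathbb Z$.

Let $N\ge2$ have least prime factor $p$, and let $\lambda$ be a unit modulo $N$. Let $A$ be arbitrary, and suppose that the tuples in $B$ are independent modulo every prime $\ell\mid N$. Three things change in the proof.

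- In (4), the columns of $b$ together with $a_1,\dots,a_{n-1}$ must be independent modulo every prime $\ell\mid N$. The determinant is then a surjective linear form in $a_n$. So $s=\rho_NN^{dn}$, where $\rho_N=N^{-1}\prod_{\ell\mid N}\prod_{j=2}^n(1-\ell^{-j})$.
- In Step 2 we scale by units, so $q-1$ becomes $\varphi(N)$.
- In Step 3 we take $\psi(x)=e^{2\pi ix/N}$. The kernel of a nonzero $T$ has index at least $p$ in $(\mathbb Z/N\mathbb Z)^d$. So at most $N^{dm}p^{-m}$ matrices $b$ satisfy $Tb=0$.

The result is
$$\bigl|D(A,B)-\rho_N|A||B|\bigr|^2\le\frac{N^{d^2-1}}{\varphi(N)\,p^{m}}\,|A||B|.$$

## Sources of the ideas

Step 3 is the standard Plancherel computation behind finite field projection theorems; see Chen [1]. The combination of Cauchy–Schwarz and Parseval is familiar from point–hyperplane estimates such as those in [4]. The new observation is in Steps 1 and 2. Averaging under column additions produces a function that depends on $b$ only through its span, and scaling then removes the determinant condition while keeping the factor $1/(q-1)$.
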